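\documentclass[11pt,a4paper]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\Holant}{\operatorname{Holant}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\sharpP}{\#\mathrm P}
\newcommand{\R}{\mathscr R}
\newcommand{\C}{\mathscr C}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\E}{\mathcal E}
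\newcommand{\T}{\mathsf T}

\title{Beyond the Klein Group:\\ The Upper Case on Every Finite Domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A set of functions is in the upper case if every quaternary function realized
by its gadgets is decomposable. Xia proved that a Boolean set in the upper
case, with the Klein group as its binary group, defines a Holant problem that
is in $\FP$ or $\sharpP$-hard. We show that the tractable alternative always
holds, and that neither the Boolean domain nor the Klein group is needed.
On every finite domain, the upper case is in $\FP$ when the binary gadgets
form any finite irreducible projective group. It is also in $\FP$ for every
conjugation-closed set, in particular every real-valued set, with no condition
on the binary gadgets. In both settings, every indecomposable factor of arity
at least three is a stabilizer state for a Weyl basis that the gadgets
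themselves determine. An appendix gives an $\FP$/$\sharpP$-hard dichotomy on
every prime-power domain for conjugation-closed sets that realize one explicit
function of arity eight.
\end{abstract}

\section{Background and organization}

Let $\F$ be a finite set of algebraic complex-valued functions on a domain of
size $q\ge2$. The problem $\Holant(\F)$ asks for the value of a closed
function-net, or tensor network, built from $\F$. For $q=2$, Xia~\cite{Xia}
sorts function sets by the projective group of their binary gadgets. Each
class has an \emph{upper case}, where all quaternary gadgets decompose, and a
\emph{lower case}, where one does not. The main theorem of~\cite{Xia} treats
the upper case of the Klein group. Its twisted form is in $\FP$. Its standard
form is made real-valued and passed to the dichotomy of Shao and
Cai~\cite{SC}, which leaves both tractability and hardness as possible
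outcomes.

The Boolean classification is now complete. Liu and Meng~\cite{LM} classified
sets containing binary disequality, Guan, Shao and Tang~\cite{GST} classified
conjugation-closed sets, and Liu, Meng and Wang~\cite{LMW} proved the full
dichotomy. These proofs rely on dimension two, for example through the list of
finite rotation groups. Much less is known on larger domains. The recent
dichotomy of Cai and Ihm~\cite{CI} concerns symmetric functions on domain size
three, with all unary functions freely available.

This paper studies the upper case for all $q$, with no symmetry assumption and
no free unary functions. Theorem~\ref{thm:main} proves $\Holant(\F)\in\FP$
under either of two hypotheses:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item the gadget closure is closed under complex conjugation;
\item the nonzero binary gadgets form a finite irreducible projective group.
\end{enumerate}
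The second hypothesis includes both forms of the Klein group. Under it, every
gadget is a product of binary functions unless $q$ is a power of two and the
group contains a Pauli group. The first hypothesis allows singular binary
gadgets and infinite groups, and then every prime gives new examples. We do
not settle complex sets that satisfy neither hypothesis.

Section~\ref{sec:rigid} shows that, under~(1), the gadgets attached to an
indecomposable function of arity at least three have flat spectra.
Section~\ref{sec:weyl} builds a Weyl basis from this flatness and gives the
algorithm. Section~\ref{sec:group} reduces~(2) to~(1) and states the main
theorem. Appendix~\ref{sec:appendix} contains the examples and a dichotomy
that reaches into the lower case. No Boolean Holant dichotomy is used.

\section{Preliminaries and reductions}

\subsection{Function-nets and the upper case}

Put $V=\mathbb C^q$. A function of arity $n$ is a vector in $V^{\otimes n}$,
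and all functions that we realize have algebraic values. A function-net has
functions at its vertices and equality on its edges. Loops, parallel edges and
bare wires are allowed. Summing over the internal edges gives its
\emph{net-function}. Let $\R=\R(\F)$ consist of all algebraic multiples of
net-functions over $\F$.

A function is \emph{decomposable} if it is a tensor product of two functions
on complementary nonempty sets of ports. The set $\F$ is in the \emph{upper
case} if every quaternary member of $\R$ is decomposable.

Dividing the ports of a function into outputs and inputs gives an operator,
called a \emph{flattening}. Composition, transposition, tensor product and
partial trace of such operators are gadget operations. If $S^\T S=I$, then
replacing each $n$-ary $f$ by $S^{\otimes n}f$ preserves the values of closed
function-nets and preserves the upper case. Inner products are Hermitian, and
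$\langle X,Y\rangle=\Tr(X^\dagger Y)$ for operators.

\subsection{Marginals}

Let $f\ne0$, and let $M$ be its flattening with output set $S$. The
\emph{marginal} of $f$ on $S$ is $\rho_S=MM^\dagger/\|f\|^2$. Up to a scalar,
it is realized by joining $f$ to $\bar f$ along the ports outside $S$.
Complementary sets have marginals with the same nonzero spectrum. The marginal
$\rho_S$ has rank one exactly when $f$ is a product across $S$ and its
complement. The \emph{support} $W_i$ of port $i$ is the range of $\rho_i$.
A nonzero positive semidefinite operator is \emph{flat} if its nonzero
eigenvalues are all equal.

\begin{lemma}[Two ports]\label{lem:two}
If $\rho_{ij}$ is decomposable as a quaternary function, then it has rank one
or equals $\rho_i\otimes\rho_j$.
\end{lemma}
\begin{proof}
Write $\rho=\rho_{ij}$, with outputs $i,j$ and inputs $i',j'$. The partition
$ij\mid i'j'$ gives rank one, and $ii'\mid jj'$ gives $\rho_i\otimes\rho_j$.
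If a single port splits off, we may take it to be $i$, since $\rho$ is
Hermitian. Then $\rho_i$ has rank one, so again $\rho=\rho_i\otimes\rho_j$.

For the partition $ij'\mid ji'$, there are matrices $B,C$ with
$\rho(u\otimes v)=Bv\otimes Cu$. Choose $u$ with $Cu\ne0$. If $\rk B\ge2$,
some nonzero $Bv$ is orthogonal to $u$. Then
$\langle u\otimes v,\rho(u\otimes v)\rangle=0$ although
$\rho(u\otimes v)\ne0$, which is impossible for a positive semidefinite
operator. Hence $\rk B=1$, and port $i$ splits off.
\end{proof}

\subsection{Weyl bases and established results}

Let $p$ be prime and $\omega=e^{2\pi i/p}$. The \emph{Weyl operators} on
$\mathbb C^{\mathbb F_p^k}$ are $e_t\mapsto\omega^{b\cdot t}e_{t+a}$, for
$a,b\in\mathbb F_p^k$. A \emph{Weyl basis} of a subspace $W\subseteq V$ is
their image, up to phases, under a unitary identification of
$\mathbb C^{\mathbb F_p^k}$ with $W$. We call such an identification
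\emph{Weyl coordinates}.

Let $\E_j$ be a Weyl basis of $W_j$ and put $N=\prod_j\dim W_j$. A nonzero
$g\in W_1\otimes\dots\otimes W_n$ is a \emph{stabilizer function} if it is an
eigenvector of $N$ of the $N^2$ operators $x_1\otimes\dots\otimes x_n$ with
$x_j\in\E_j$. These $N$ operators form an abelian group up to phases.
Splitting this group into Sylow subgroups shows that $g$ is a tensor product
of stabilizer functions, one for each prime involved.

A function on $\mathbb F_p^m$ is \emph{affine} if it has the form
$c\,\mathbf1_L(t)\zeta^{Q(t)}$, where $L$ is an affine subspace and $Q$ is an
integer polynomial of degree at most two. For odd $p$, we take $\zeta=\omega$.
For $p=2$, we take $\zeta=i$ and require even cross terms in $Q$.

\begin{theorem}[\cite{DD,HDD} and \cite{CLX,CCLL}]\label{thm:affine}
Fix a prime $p$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item A stabilizer function whose port spaces have $p$-power dimensions is
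affine in Weyl coordinates.
\item The sum, over all variables, of a product of affine functions from a
fixed finite algebraic set is computable in polynomial time.
\end{enumerate}
\end{theorem}

\begin{theorem}[Bulatov--Grohe \cite{BG}]\label{thm:BG}
Let $H$ be a symmetric matrix with nonnegative algebraic entries and positive
diagonal. If the submatrix on some connected component of its support has rank
at least two, then computing
$Z_H(G)=\sum_\sigma\prod_{uv\in E(G)}H(\sigma(u),\sigma(v))$ for graphs $G$ is
$\sharpP$-hard.
\end{theorem}

\section{Conjugation-closed sets: rigid ports}\label{sec:rigid}

In this section and the next, $\F$ is in the upper case and $\R$ is closed
under conjugation. To include tensor factors, we work with
\[
 \C=\{f: f\otimes\bar f\in\R\}\supseteq\R .
\]
This set is closed under gadgets, conjugation and scaling. If a nonzero
$g\otimes h$ lies in $\C$, joining $h$ to $\bar h$ shows that $g\in\C$. All
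marginals of members of $\C$ lie in $\R$. Thus Lemma~\ref{lem:two} applies to
every pair of ports of every nonzero member of $\C$. This is the only way in
which these two sections use the upper case.

\subsection{Adding one port to a marginal}

\begin{lemma}[All or nothing]\label{lem:aon}
Let $f\in\C$ be nonzero, let $i\notin S$, and suppose that
$\rho=\rho_{S\cup\{i\}}$ differs from $\rho_i\otimes\rho_S$. For
$X\in\End(W_i)$, put $R(X)=\Tr_i((X\otimes I)\rho)$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item The map $R$ is injective.
\item If $\rho_i$ and $\rho_S$ are flat, of ranks $r$ and $N$, then
\begin{equation}\label{eq:isometry}
 \langle R(X),R(Y)\rangle=\frac{\Tr(X^\dagger Y)}{rN},
\end{equation}
and $\rho$ is flat of rank $N/r$.
\end{enumerate}
\end{lemma}
\begin{proof}
Regard $\rho$ as a function in $\C$, and take its marginal on the output $i$
and the input $i'$. This marginal is proportional to the Gram matrix of the
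slices of $\rho$. It does not have rank one, because $\rho$ is not a product.
By Lemma~\ref{lem:two} it equals $\sigma\otimes\bar\sigma$, where
$\sigma\propto\Tr_S(\rho^2)$ has range $W_i$. Hence, for some $c>0$,
\[
 \langle R(X),R(Y)\rangle=c\,\Tr(X^\dagger\sigma Y\sigma).
\]
This proves (1).

For (2), note that $R(I)=\rho_S$ and that $R(Y)$ is supported on the range of
$\rho_S$. Therefore $\langle R(I),R(Y)\rangle=\Tr R(Y)/N=\Tr Y/(rN)$ for all
$Y$. This gives $c\sigma^2=I/(rN)$ on $W_i$, and hence~\eqref{eq:isometry}.
Summing over the $r^2$ matrix units gives $\Tr\rho^2=r/N$.

Averaging the conjugates of $\rho$ by the $r^2$ clock-and-shift operators on
$W_i$ gives $(I/r)\otimes\rho_S$. One term of this average is $\rho/r^2$, so
$\rho\le rI\otimes\rho_S$. The eigenvalues of $\rho$ are thus at most $r/N$.
Their sum is $1$ and the sum of their squares is $r/N$, so every nonzero
eigenvalue equals $r/N$.
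\end{proof}

\subsection{Circuits}

Fix an indecomposable $f\in\C$ of arity at least three. Then
$r_i=\dim W_i\ge2$ for every port. Call a set $S$ of ports \emph{independent}
if $\rho_S=\bigotimes_{i\in S}\rho_i$. A \emph{circuit} is a minimal set that
is not independent. By Lemma~\ref{lem:two}, a circuit $T$ has at least three
ports. Lemma~\ref{lem:aon} applies to $i$ and $T\setminus\{i\}$ for every
$i\in T$.

\begin{lemma}[Ports of a circuit]\label{lem:circuit}
Let $T$ be a circuit of size $d$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item The marginals $\rho_i$, $i\in T$, are flat of a common rank $r$, and
$\rho_T$ is flat of rank $r^{d-2}$.
\item For $i\in T$, every binary $b\in\C$ restricts on $W_i$ to a scalar
multiple, possibly zero, of an isometry.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix distinct $i,j\in T$, put $T'=T\setminus\{i,j\}$, and let $R$ be the map of
Lemma~\ref{lem:aon} for $i$ and $T\setminus\{i\}$. Proper subsets of $T$ are
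independent, so
\begin{equation}\label{eq:partial}
 \Tr_jR(X)=\Tr(X\rho_i)\,\rho_{T'},\qquad
 \Tr_{T'}R(X)=\Tr(X\rho_i)\,\rho_j .
\end{equation}
If $X\ge0$ is not scalar, then $R(X)$ is not a product across $j$ and $T'$.
Otherwise~\eqref{eq:partial} would give $R(X)=\Tr(X\rho_i)R(I)$, contrary to
injectivity.

(1) Suppose that $\rho_i$ is not flat. For real $t$, put $X_t=\rho_i^t$ on
$W_i$. Let $H_t$ be the unnormalized marginal of the function $R(X_t)$ on its
ports $j,j'$. For positive integers $t$, the function $R(X_t)$ lies in $\C$ and
$H_t$ does not have rank one. By Lemma~\ref{lem:two}, $H_t$ is then a product
of an operator on $j$ and an operator on $j'$.

This property is the vanishing of certain $2\times2$ minors. Each minor is a
linear combination of functions $\lambda^t$ with $\lambda>0$. It vanishes at
all positive integers, hence identically. So $H_0$ is such a product too. But
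$R(X_0)=\rho_j\otimes\rho_{T'}$, so $H_0$ is a multiple of the projector onto
the vector $\rho_j\in V\otimes V$. This projector is a product only if
$r_j=1$, a contradiction.

Thus all $\rho_i$ are flat. By Lemma~\ref{lem:aon}, $\rho_T$ is flat of rank
$r_i^{-2}\prod_{l\in T}r_l$ for each $i\in T$. Hence the $r_i$ are equal.

(2) Let $X$ be the compression of $b^\dagger b$ to $W_i$, and suppose that it
is not scalar. Apply $b$ to port $i$ of $f$. The resulting member of $\C$ has
marginal $\rho'=rR(X)/\Tr X$ on $T\setminus\{i\}$. This is not a product across
$j$ and $T'$, and its marginals on these two sets are flat
by~\eqref{eq:partial}. Lemma~\ref{lem:aon} therefore gives
$\Tr\rho'^2=r^{3-d}$. On the other hand, \eqref{eq:isometry} gives
\[
 \Tr\rho'^2=r^{2-d}\,\frac{\Tr X^2}{(\Tr X)^2}\le r^{2-d}.
\]
This contradicts $r\ge2$.
\end{proof}

\begin{lemma}\label{lem:cover}
Every port of $f$ belongs to a circuit.
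\end{lemma}
\begin{proof}
First let $T$ be a circuit of size $d$, let $j\in T$, and let $E$ be the
complement of $T$. Passing to complements in Lemma~\ref{lem:circuit} shows that
$\rho_{E\cup\{j\}}$ is flat of rank $r^{d-1}$ and that $\rho_E$ has rank
$r^{d-2}$. The former is supported in $W_j\otimes\operatorname{range}\rho_E$,
which has dimension $r^{d-1}$. Consequently
\begin{equation}\label{eq:decouple}
 \rho_{E\cup\{j\}}=\rho_j\otimes\rho_E .
\end{equation}

Now suppose that $i$ lies in no circuit, and take a maximal independent set
$B$. Then $i\in B$. Each $j\notin B$ belongs to a circuit contained in
$(B\setminus\{i\})\cup\{j\}$. The complement of that circuit contains $i$ and
all other ports of $B^c$. Applying~\eqref{eq:decouple} to the ports of $B^c$
one at a time shows that $B^c\cup\{i\}$ is independent. Hence
\[
 \rk\rho_{B\setminus\{i\}}=\rk\rho_{B^c\cup\{i\}}
 =r_i\rk\rho_{B^c}=r_i\rk\rho_B=r_i^2\rk\rho_{B\setminus\{i\}},
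\]
which contradicts $r_i\ge2$.
\end{proof}

\begin{definition}
A subspace of $V$ is \emph{rigid} if it is the support of a port of an
indecomposable member of $\C$ of arity at least three. A function is
\emph{rigid} if the support of each port is contained in a rigid subspace.
\end{definition}

Let $W$ be rigid. Then $\overline W$ is rigid and $\dim W\ge2$. By
Lemmas~\ref{lem:circuit} and~\ref{lem:cover}, the orthogonal projector $\Pi_W$
lies in $\C$, and each binary member of $\C$ is a multiple of an isometry on
$W$. Joining ports of rigid functions gives a rigid function or zero.

\begin{proposition}[Flatness]\label{prop:flat}
Every marginal of a nonzero rigid $g\in\C$ is flat. In particular, a nonzero
positive semidefinite operator that is a rigid member of $\C$ is flat.
\end{proposition}
\begin{proof}
If port $i$ is supported in the rigid space $W$, then $\rho_i$ is a multiple of
an isometry on $W$. Hence $\rho_i=\Pi_W/\dim W$. Add one port at a time and
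apply Lemma~\ref{lem:aon}. For the last assertion, the marginal of a Hermitian
operator $D$ on its outputs is a multiple of $D^2$.
\end{proof}

\section{From rigid ports to Weyl bases}\label{sec:weyl}

\subsection{A basis that gadgets can select}

Let $W$ be rigid of dimension $r$. We regard operators on $W$ as binary
functions by extending them by zero. A basis $\E$ of $\End(W)$ is
\emph{selectable} if it contains the identity, satisfies
$\langle x,y\rangle=r\delta_{xy}$, and
\[
 \Delta_\E=\sum_{x\in\E}x\otimes\bar x\otimes x\otimes\bar x\in\C .
\]

\begin{lemma}\label{lem:select}
Every rigid space has a selectable basis.
\end{lemma}
\begin{proof}
Let $W=W_1$, where port $1$ lies in a circuit $T=\{1,\dots,d\}$. Regard
$\rho_T$, normalized to unit length, as a vector $g$ in
$H_1\otimes\dots\otimes H_d$, where $H_j=\End(W_j)$. We use two facts.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The marginal of $g$ on each $H_j$ is $I/r^2$, by~\eqref{eq:isometry}.
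Hence $D\mapsto Dg$ is an isometry on $\End(H_j)$ for the inner product
$\Tr(D^\dagger D')/r^2$.
\item Let $Q_j$ project $H_j$ onto the line spanned by the identity. Then
$Q_jg$ does not depend on $j$, because each $T\setminus\{j\}$ is independent.
\end{enumerate}
For $k=2,3$, put
\[
 \mathcal D_k=\{D\in\End(H_1):Dg=D'g\text{ for some }D'\in\End(H_k)\},
 \qquad \mathcal D=\mathcal D_2\cap\mathcal D_3 .
\]

\emph{The projector onto $\mathcal D$ lies in $\C$.}
Define $L_k:\End(H_1)\to\End(H_k)$ by letting $L_k(D)g$ be the orthogonal
projection of $Dg$ onto $\End(H_k)g$. Its matrix entries are given by
$\langle D'g,Dg\rangle$. So $L_k$ is a multiple of a flattening of the marginal
of $g$ on $H_1\otimes H_k$, and is a rigid member of $\C$. By (a), $L_k$ has
norm at most one and preserves norms exactly on $\mathcal D_k$, which contains
$I$. By Proposition~\ref{prop:flat}, $E_k=L_k^\dagger L_k$ is therefore the
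orthogonal projector onto $\mathcal D_k$. The same proposition shows that
$E=E_2E_3E_2$ is the orthogonal projector onto $\mathcal D$.

\emph{The space $\mathcal D$ is a commutative algebra closed under adjoints.}
If $D_1g=D_1'g$ and $D_2g=D_2'g$, then $D_1D_2g=D_2'D_1'g$. Thus each
$\mathcal D_k$ is an algebra. If $Dg=D'g$, then (a) and the commutation of
operators on different spaces give
$\|D^\dagger g-D'^\dagger g\|=\|Dg-D'g\|=0$. Finally, let $Dg=D'g$ with $D'$ on
$H_2$, and $\tilde Dg=\tilde D'g$ with $\tilde D'$ on $H_3$. Then
$D\tilde Dg=\tilde D'D'g=D'\tilde D'g=\tilde DDg$, so $D\tilde D=\tilde DD$
by (a).

Let $P_1,\dots,P_m$ be the minimal projectors of $\mathcal D$. They sum to the
identity, and $E(D)=\sum_sP_s\Tr(P_sD)/\Tr P_s$. Reordering the ports of $E$
gives the operator
\[
 \sum_s\frac{P_s\otimes P_s}{\Tr P_s}\qquad\text{on }H_1\otimes H_1 .
\]
It is positive semidefinite, hence flat, so all $P_s$ have the same rank. By
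(b), the rank-one projector $Q_1$ is among them. Thus the $P_s$ project onto
the elements of an orthogonal basis $\E$ of $H_1$ containing the identity, and
the displayed function is a multiple of $\Delta_\E$.
\end{proof}

Joining a factor $\bar x$ of one copy of $\Delta_\E$ to a factor $x$ of another
forces the two summation indices to agree. Chains of copies therefore realize
\begin{equation}\label{eq:chain}
 \sum_{x\in\E}(x\otimes\bar x)^{\otimes m}\qquad(m\ge1)
\end{equation}
up to a known nonzero scalar. For $m=1$, join two factors of a single copy.

\begin{lemma}[Modulus test]\label{lem:test}
Let $\E_1,\dots,\E_n$ be selectable bases of rigid spaces. For $x_s\in\E_s$,
let $\varphi(x_1,\dots,x_n)$ be the value of a fixed closed function-net whose
vertices carry members of $\C$ or the binary functions $x_s,\bar x_s$. Then
\[
 D_\varphi=\sum_{x_1,\dots,x_n}|\varphi(x_1,\dots,x_n)|^2
 \bigotimes_s(x_s\otimes\bar x_s)\in\C,
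\]
and $|\varphi|$ takes at most one nonzero value.
\end{lemma}
\begin{proof}
Place the function-net beside its conjugate. Now $x_s$ and $\bar x_s$ occur
equally often. Supply all these occurrences from one function~\eqref{eq:chain},
leaving one pair $x_s\otimes\bar x_s$ external. This realizes $D_\varphi$. As
an operator, $D_\varphi$ is diagonal in the product basis, with eigenvalues
proportional to $|\varphi|^2$. It is rigid, so Proposition~\ref{prop:flat}
applies.
\end{proof}

\begin{lemma}\label{lem:weyl}
Every selectable basis $\E$ of a rigid space $W$ is a Weyl basis. In
particular, $r=\dim W$ is a prime power.
\end{lemma}
\begin{proof}
We apply Lemma~\ref{lem:test} four times. The adjoint $x^\dagger$ may be used,
since it is $\bar x$ with its ports exchanged.

The value $\Tr((xx^\dagger)^2)$ is always positive and equals $r$ at the
identity. So it always equals $r$. Since also $\Tr(xx^\dagger)=r$, every
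$x\in\E$ is unitary on $W$.

Next, $|\Tr(xyz^\dagger)|\in\{0,r\}$. Given $x,y$, this trace is nonzero for
some $z\in\E$, and then $xy\propto z$. Thus $\E$ is a group up to phases. Its
nonidentity elements are traceless.

The sum $\sum_y|\Tr(xyx^\dagger y^\dagger)|^2$ is the value of a closed
function-net in $x$, with $y$ supplied by~\eqref{eq:chain}. It equals $r^2$
times the number of $y$ with $xy\propto yx$. It is positive, hence constant.
Comparison with the identity shows that the group is abelian.

Finally, let $p$ be a prime dividing $r$, and take $\varphi(x)=\Tr(x^p)$. The
marginal of $D_\varphi$ on its first two ports has rank equal to the number of
$x$ with $x^p$ scalar. This number exceeds one. By Lemma~\ref{lem:two}, the
marginal is the product of two one-port marginals, each of rank $r$. So $x^p$
is scalar for all $r^2$ elements, and the group is $\mathbb F_p^{2k}$ with
$r=p^k$.

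The commutators define an alternating form on this group. It is nondegenerate
because $\E$ spans $\End(W)$. Choose a symplectic basis
$X_1,Z_1,\dots,X_k,Z_k$, with phases such that all $p$th powers are the identity
and the $Z_j$ fix a common unit vector $v$. The vectors
$X_1^{a_1}\cdots X_k^{a_k}v$ form an orthonormal basis of $W$. In this basis,
$\E$ consists of the Weyl operators up to phases.
\end{proof}

\begin{proposition}\label{prop:stab}
Every nonzero rigid $g\in\C$ is a stabilizer function for any choice of
selectable bases of its port supports.
\end{proposition}
\begin{proof}
Put $\varphi=\langle g,(x_1\otimes\dots\otimes x_n)g\rangle$. By
Lemma~\ref{lem:test}, $|\varphi|\in\{0,\|g\|^2\}$. Let $N$ be the product of
the dimensions of the supports. Parseval's identity for the operator
$gg^\dagger$ gives $\sum|\varphi|^2=N\|g\|^4$. Hence $|\varphi|=\|g\|^2$ for
exactly $N$ operators, and $g$ is an eigenvector of each of them.
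\end{proof}

\subsection{The algorithm}

\begin{theorem}\label{thm:conj}
If $\F$ is in the upper case and $\R$ is closed under conjugation, then
$\Holant(\F)\in\FP$.
\end{theorem}
\begin{proof}
Zero functions and nullary functions are handled directly. Decompose the other
members of $\F$ into indecomposable factors, all of which lie in $\C$. Call a
factor \emph{large} if its arity is at least three. For each port of a large
factor, fix a selectable basis of its support and Weyl coordinates $U$ for that
basis. The constructions above involve only linear algebra over the algebraic
numbers, so these finitely many data lie in a fixed number field. In these
coordinates, each large factor is a stabilizer function.

Split the vertices of an input into their factors. Components without large
factors are paths or cycles, and are evaluated by matrix multiplication. From
each port of a large factor, with support $W$, follow the path of binary
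vertices to its other end.

If the path ends at a unary vertex, it contracts to a vector $u\in\C$. The
operator $\bar uu^\T\in\C$ has rank at most one and is a multiple of an
isometry on $W$. Since $\dim W\ge2$, it vanishes on $W$. The input then has
value zero.

Otherwise the path ends at a port of a large factor, with support $W'$ and
coordinates $U'$, and it contracts to a matrix $m\in\C$. In Weyl coordinates
the path becomes $U^\T mU'$. This is the rigid function
$\Pi_{\overline W}\,m\,\Pi_{W'}\in\C$, written in the coordinates
$\bar U,\bar U'$. Conjugates of selectable bases are selectable. By
Proposition~\ref{prop:stab}, $U^\T mU'$ is therefore zero or a stabilizer
function. It is computable in polynomial time, and is a scalar multiple of one
of finitely many functions.

After these scalars are extracted, the remaining value is a product over primes
of sums of products of affine functions. Theorem~\ref{thm:affine} evaluates
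these sums in polynomial time.
\end{proof}

\section{Finite irreducible groups: closure under conjugation}\label{sec:group}

We now drop the hypothesis on conjugation and use the following one instead.

\begin{assumption}\label{ass:group}
The set $\F$ is in the upper case. Every nonzero binary function in $\R$ is
invertible, and modulo scalars these functions form a finite group $\G$. The
group is irreducible; equivalently, its matrices span $\End(V)$.
\end{assumption}

For a pair $e$ of ports of $F$, write
$\Gamma^e_gF=\sum_{a,b}g(a,b)F(\dots,a,\dots,b,\dots)$, with $a,b$ in the
positions of $e$. Since $\G$ spans, the functions $\Gamma_g^eF$, $g\in\G$,
determine $F$ for any fixed $e$. In particular, a nonzero function can be
contracted to a nonzero function of arity zero or one.

Since $\R$ has no binary function of rank one, no nonzero member or tensor
factor of a member has odd arity. Contracting the complementary factor to a
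nonzero scalar shows that every tensor factor of a nonzero member lies in $\R$.
Hence the nonzero members of arity at most four are \emph{pairing products}:
scalar multiples of tensor products of elements of $\G$ along a pairing of the
ports.

\subsection{Unitary coordinates and weights}

\begin{lemma}\label{lem:unitary}
After an algebraic complex orthogonal transformation, $\G$ is represented by
unitary matrices and is closed under conjugation.
\end{lemma}
\begin{proof}
The determinant-one representatives of $\G$ form a finite group closed under
transposition. It preserves the positive definite form $H=\sum g^\dagger g$.
Inverting and conjugating the identity $g^\dagger Hg=H$ shows that $g^{-\T}$
preserves $\bar H^{-1}$. By Schur's lemma, $\bar H^{-1}$ is a positive multiple
of $H$. Rescale so that $\bar H=H^{-1}$. Then $S=H^{1/2}$ satisfies
$S^\T=\bar S=S^{-1}$, and every $SgS^\T$ is unitary. For unitary $g$ we have
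$\bar g=g^{-\T}$.
\end{proof}

We use these coordinates and unitary representatives from now on. The
\emph{weight} of a function of arity $2d$ is $w(F)=q^{-d/2}\|F\|$. A tensor
product of unitary matrices has weight one. Schur orthogonality gives, for
every pair $e$,
\begin{equation}\label{eq:average}
 \frac1{|\G|}\sum_{g\in\G}w(\Gamma^e_gF)^2=w(F)^2,
 \qquad\text{and also}\qquad \sum_{g\in\G}|\Tr g|^2=|\G| .
\end{equation}

Suppose that $C\ne0$ and that both $C$ and $\bar C$ lie in $\R$. Its one-port
marginals are positive multiples of unitary matrices, so they equal $I/q$. By
Lemma~\ref{lem:two}, each pair $e$ of ports is of one of two kinds.
\begin{itemize}
\item The pair \emph{splits}: $C=x\otimes C'$ with $x\in\G$ on $e$. Then
$w(\Gamma_g^eC)=|\Tr(g^\T x)|\,w(C)$.
\item The pair is \emph{mixed}: $\rho_e=I/q^2$. Then $w(\Gamma_g^eC)=w(C)$ for
all $g\in\G$.
\end{itemize}

\subsection{A contraction of maximum weight}

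Let $M=\{12,34,\dots,(2d-1)(2d)\}$. In each formula below, $J$ denotes the
product of identity matrices on those edges of $M$ that are not otherwise
accounted for.

\begin{lemma}[Normal form]\label{lem:normal}
Let $d\ge3$, and suppose that every member of $\R$ of arity less than $2d$ has
its conjugate in $\R$. Let $F\in\R$ have arity $2d$, with $F\ne J$ and
\begin{equation}\label{eq:max}
 \Gamma_I^{12}F=qJ,\qquad w(\Gamma_g^eF)\le q\quad\text{for all $e$ and all }g\in\G .
\end{equation}
Then the set $\E$ consisting of $I$ and the traceless elements of $\G$ is a
subgroup and an orthogonal basis of $\End(V)$. Moreover, along $M$,
\begin{equation}\label{eq:normal}
 F=\sum_{s=1}^{q^2}c_s\,x_1^s\otimes\dots\otimes x_d^s,\qquad |c_s|=1,
\end{equation}
where each map $s\mapsto x_j^s$ is a bijection onto $\E$.
\end{lemma}
\begin{proof}
\emph{Step 1: all edges of $M$ behave alike.}
Let $e\in M\setminus\{12\}$ and $C=\Gamma_I^eF$. Then $w(C)\le q$, while
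$\Gamma_I^{12}C=q^2J$ has weight $q^2$. So $12$ splits in $C$, with a scalar
factor. Hence $\Gamma^e_IF=qJ$ for every $e\in M$.

\emph{Step 2: contractions on an edge.}
For $h\in\G$, put $C_h=\Gamma_h^{56}F$. For $e\in M\setminus\{56\}$, commuting
the contractions gives $\Gamma_I^eC_h=q\Tr(h)J$. There are three types.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\Tr h=0$. Either $C_h=0$, or every such $e$ splits with a traceless
factor.
\item $\Tr h\ne0$ and some such $e$ splits. Contracting $e$ shows that the
complementary factor is a multiple of $J$. Contracting another edge shows that
the factor on $e$ is scalar. So $C_h=\Tr(h)J$.
\item $\Tr h\ne0$ and every such $e$ is mixed. Then $w(C_h)=q|\Tr h|$, so
$|\Tr h|\le1$.
\end{enumerate}

\emph{Step 3: contractions across two edges.}
For $g\in\G$, put $P_g=\Gamma_g^{23}F$. We claim that $w(P_g)=q$. We have
$\Gamma_I^{56}P_g=q\,g\otimes J$, with $g$ on ports $1,4$. This proves the
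claim if $56$ is mixed in $P_g$. Otherwise
\[
 P_g=\frac{q}{\Tr y}\;g\otimes y\otimes J
\]
for some $y\in\G$ on $56$ with $\Tr y\ne0$. By~\eqref{eq:max}, $|\Tr y|\ge1$.
We compare the two sides of $\Gamma_g^{23}C_h=\Gamma_h^{56}P_g$.

Suppose that $y$ is not scalar, and take $h=\bar y$. The right side has weight
$q^2/|\Tr y|>q$. In type (ii), the left side would have weight $|\Tr y|<q$. So
$h$ has type (iii). Thus $|\Tr y|=1$, and the claim holds.

Suppose that $y$ is scalar. Then the right side has weight $|\Tr h|$ for every
$h$. In type (i) this forces $C_h=0$, because $\Gamma_g^{23}$ would join two
invertible factors. In type (iii), $\Gamma_g^{23}$ would divide the weight by
$q$. The pair $23$ would then split, and some $z\in\G$ would have
$|\Tr z|=1/q$. This is impossible, since $|\Tr z|^2$ is an algebraic integer.
Hence $C_h=\Tr(h)J$ for all $h$. This gives $F=J$, which was excluded.

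\emph{Step 4: the subgroup.}
Step 3 and~\eqref{eq:average} give $w(F)=q$. By~\eqref{eq:average}
and~\eqref{eq:max}, every contraction of $F$ therefore has weight exactly $q$.
So $C_h\ne0$ in type (i), $h$ is scalar in type (ii), and $|\Tr h|=1$ in type
(iii). Consequently
\begin{equation}\label{eq:criterion}
 C_h\text{ is a pairing product along }M\setminus\{56\}
 \quad\Longleftrightarrow\quad h\in\E .
\end{equation}
The second identity in~\eqref{eq:average} now reads $q^2+|\G|-|\E|=|\G|$. Thus
$|\E|=q^2$.

Let $h_0\in\E$. Apply $h_0$ to port $6$ of $F$, and apply elements of $\G$ to
the other edges so as to cancel the factors of $C_{h_0}$. After adjusting a
phase, the resulting function $\tilde F$ satisfies~\eqref{eq:max} with $56$ in
place of $12$. It has weight $q$, so $\tilde F\ne J$. The function
$\Gamma_h^{56}\tilde F$ differs from $C_{hh_0}$ only by invertible operators on
single ports. Applying~\eqref{eq:criterion} to both $F$ and $\tilde F$ shows
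that $h\in\E$ if and only if $hh_0\in\E$. Hence $\E$ is a subgroup. Its
nonidentity elements are traceless, so it is an orthogonal basis.

Finally, $F=q^{-1}\sum_{z\in\E}z\otimes C_{\bar z}$, with $z$ on $56$. Each
$C_{\bar z}$ is a pairing product of weight $q$ with factors in $\E$. This
gives~\eqref{eq:normal}. Every contraction on every edge is nonzero, so each
position takes all $q^2$ values.
\end{proof}

Let $\mathcal U_n$ be the group of unitary operators $U$ on $V^{\otimes n}$
with $U,\bar U\in\R$. It contains the port permutations and the elements of
$\G$ acting on single ports.

\begin{proposition}\label{prop:closed}
For each $d\ge1$, the set $\R$ has finitely many members of arity $2d$ up to
scalars, and each is a scalar multiple of $UJ$ for some $U\in\mathcal U_{2d}$.
In particular, $\R$ is closed under conjugation.
\end{proposition}
\begin{proof}
We use induction on $d$. For $d\le2$ the nonzero members are pairing products.
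Let $d\ge3$, and let $F\in\R$ be nonzero of arity $2d$.

Choose $g$ with $C=\Gamma_g^{12}F\ne0$. Two overlapping pairs cannot both split
in $C$, so some pair $e$ is mixed. Then $\Gamma_h^eC\ne0$ for every $h\in\G$.
We claim that $F$ is determined up to a scalar by $g$, $e$, and the projective
classes of $C$ and of all $\Gamma_h^eF$. If $\tilde F$ has the same data, scale
it so that $\Gamma_g^{12}\tilde F=C$. Applying $\Gamma_g^{12}$ to
$\Gamma_h^e\tilde F=\lambda_h\Gamma_h^eF$ gives $\lambda_h=1$ for all $h$, so
$\tilde F=F$. By induction there are finitely many possible data. This proves
finiteness.

We may therefore choose $U\in\mathcal U_{2d}$, a pair $e$ and $g\in\G$ that
maximize $w(\Gamma_g^eUF)$. By induction, this contraction is a multiple of
$U'J$ with $U'\in\mathcal U_{2d-2}$. Absorbing $U$, $g$, $U'^{-1}$, a
permutation and a scalar into $F$, we may assume~\eqref{eq:max}. If $F=J$, we
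are done. Otherwise $F$ has the form~\eqref{eq:normal}.

Take as outputs both ports of the first edge and one port of each of the edges
$2,\dots,d-1$. There are $d$ outputs. Let $K$ be the resulting flattening. In
$KK^\dagger$, summing over the last edge forces the two indices $s$ to agree
and contributes a factor $q$. Each middle edge contributes
$x_j^s(x_j^s)^\dagger=I$. The first edge contributes $qI$ after summing over
$s$, because $\E$ is an orthogonal basis. Thus $K/q$ is unitary.

All powers of $K$ lie in $\R$ and have arity $2d$. By finiteness, some positive
power is scalar. Hence $K^\dagger\in\R$, and $K/q\in\mathcal U_d$. Applying $K$
to one end of each wire of $J$ and permuting the ports gives $F$.
\end{proof}

\subsection{Conclusion for the upper case}

\begin{theorem}[The upper case on every finite domain]\label{thm:main}
Let $\F$ be a finite set of algebraic complex-valued functions on a domain of
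size $q\ge2$, and suppose that every quaternary function in $\R(\F)$ is
decomposable.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item If $\R(\F)$ is closed under conjugation, then $\Holant(\F)\in\FP$. Every
indecomposable factor of arity at least three of a nonzero member of $\R(\F)$
is a stabilizer function for suitable Weyl bases of its port supports.
\item If the nonzero binary members of $\R(\F)$ form, modulo scalars, a finite
irreducible group $\G$, then $\Holant(\F)\in\FP$. Moreover, either every
nonzero member of $\R(\F)$ is a pairing product, or $q$ is a power of two and
the following holds after a complex orthogonal transformation. The identity and
the traceless elements of $\G$ form a Weyl basis $\E$ of symmetric and
skew-symmetric matrices, $\Delta_\E\in\R(\F)$, and every nonzero member of
$\R(\F)$ is a stabilizer function for $\E$.
\end{enumerate}
\end{theorem}
\begin{proof}
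Part (1) follows from Theorem~\ref{thm:conj}, Lemma~\ref{lem:select} and
Proposition~\ref{prop:stab}. In part (2), Lemma~\ref{lem:unitary} and
Proposition~\ref{prop:closed} reduce tractability to part (1).

Suppose that some nonzero member is not a pairing product, and choose such an
$F$ of minimum arity. It is indecomposable, has arity at least six, and all its
ports have support $V$. So $V$ is rigid. A contraction of $F$ of maximum weight
is a pairing product. Hence scaling, permuting ports and applying elements of
$\G$ bring $F$ to~\eqref{eq:max}, and Lemma~\ref{lem:normal} applies.

Joining $F$ to $\bar F$ along all edges but the first two realizes
$\sum_sx_1^s\otimes\bar x_1^s\otimes x_2^s\otimes\bar x_2^s$. Joining two copies
of this function, each $x_2$ to an $\bar x_2$, realizes $\Delta_\E$. Thus $\E$
is selectable. By Lemma~\ref{lem:weyl} and Proposition~\ref{prop:stab}, it is a
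Weyl basis for some prime $p$, and all nonzero members of $\R$ are stabilizer
functions for it.

Joining two factors of $\Delta_\E$ crosswise realizes
$\sum_{x\in\E}\langle x,x^\T\rangle\,x\otimes\bar x$. Its first pair of ports
splits or is mixed. Hence the number of $x\in\E$ with $x^\T=\pm x$ is $1$ or
$q^2$. Transposition permutes the lines spanned by $\E$ and has trace $q$ on
$\End(V)$, so it fixes at least $q$ of these lines. It therefore fixes all of
them. If $xy=\lambda yx$ with $x,y\in\E$, transposing now gives
$yx=\lambda xy$. Thus $\lambda^2=1$, and $p=2$.
\end{proof}

\begin{corollary}[The Boolean domain]
Let $q=2$ and let Assumption~\ref{ass:group} hold. Then $\Holant(\F)\in\FP$.
Every nonzero member of $\R$ is a pairing product unless $\G$ is the standard
Klein group or a tetrahedral group containing it. If $\G$ is the Pauli group in
its usual coordinates, every member of $\R$ is affine.
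\end{corollary}
\begin{proof}
In dimension two, the traceless elements of $\G$ are its involutions. The only
finite rotation groups whose involutions, with the identity, form a Klein group
are the Klein group and the tetrahedral group. The standard form of~\cite{Xia}
is the one in which transposition fixes every element of the Klein group. For
the Pauli group, no change of coordinates is needed in
Lemma~\ref{lem:unitary}, and Theorem~\ref{thm:affine}(1) applies.
\end{proof}

This recovers Xia's theorem for the twisted form. It also shows that the
standard form always falls on the tractable side of his dichotomy.

\paragraph*{Statement on the proof work}
Several ideas come from earlier work. The upper case and the use of
transposition are due to Xia~\cite{Xia}. The choice of a contraction of maximum
weight adapts his treatment of arity eight for the trivial group. The
exceptional Boolean functions of arities six and eight were isolated by Shao
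and Cai~\cite{SC}. Marginals are used as Holant gadgets in~\cite{SC,GST}.
Lemma~\ref{lem:aon} and the circuits are analogous to the matroid of an ideal
secret sharing scheme~\cite{BD,SR}. Unitary operator bases that form a
projective group are Knill's nice error bases~\cite{Knill}. The function
$\Delta_\E$ and its role in testing stabilizer states are known from the
commutant of the Clifford group~\cite{GNW}. The step taken here is to derive
$\Delta_\E$, and the Weyl basis itself, from the upper case alone.

\appendix
\section{Examples and a step into the lower case}\label{sec:appendix}

\subsection{The stabilizer alternative occurs}

The following examples use known families of invariants of Clifford
groups~\cite{NRS,GNW}.

\begin{example}
Take the domain $\mathbb F_2^k$. For a binary self-dual code $C$ of length $n$,
let $f_C$ be the indicator of the $n\times k$ matrices whose columns lie in $C$.
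Consider these functions with Weyl operators applied to their ports. Joining
two ports gives zero or a multiple of a function of the same kind. The new code
consists of the words that agree on the two ports, with those ports deleted.
Self-dual codes of lengths two and four are direct sums of copies of
$\{00,11\}$. So the Weyl operators, together with $f_C$ for the extended
Hamming code of length eight, satisfy Assumption~\ref{ass:group}. This $f_C$ is
not a pairing product. Thus the second alternative of
Theorem~\ref{thm:main}(2) occurs for every $q=2^k$.
\end{example}

\begin{example}
Let $p$ be odd and $q=2p$. Define the isometry $U:\mathbb C^p\to V$ by
$Ue_t=(e_t+ie_{p+t})/\sqrt2$. Then $U^\T U=0$ and $U^\T\bar U=I$. Let
$L\subseteq\mathbb F_p^m\oplus\mathbb F_p^m$ be an $m$-dimensional subspace that
contains the all-one vector $\mathbf 1$ and is totally isotropic for
$\sum s_j^2-\sum t_j^2$. Put
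$f_L=(U^{\otimes m}\otimes\bar U^{\otimes m})\mathbf1_L$.

Up to port permutations, this family is closed under conjugation and tensor
product. Joining two ports gives zero or a multiple of another member. The
subspaces $L$ correspond to the maximal totally isotropic subspaces of the split
space $\mathbf1^\perp/\mathbf1$. For $m=2$ there are two, and both are pairings.
For $m=3$ there are $2(p+1)$, of which only six are pairings. So the functions
with $m=3$ satisfy Theorem~\ref{thm:main}(1), and they have a rigid space of
dimension $p$.
\end{example}

\subsection{A dichotomy when $\Delta_\E$ is realizable}

The next theorem does not assume the upper case. For the standard Weyl basis on
the domain $\mathbb F_p^k$, the function $\Delta_\E$ is $q$ times the indicator
of
\[
 s_1-t_1=s_2-t_2=s_3-t_3=s_4-t_4,\qquad t_1+t_3=t_2+t_4 .
\]

\begin{theorem}\label{thm:lower}
Let $q=p^k$, and let $\E$ be an algebraic Weyl basis of $V$ that is closed under
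conjugation up to phases. Let $\F$ be a finite algebraic function set such that
$\R(\F)$ is closed under conjugation and contains $\Delta_\E$. If every nonzero
member of $\F$ is a stabilizer function for $\E$, then $\Holant(\F)\in\FP$.
Otherwise $\Holant(\F)$ is $\sharpP$-hard.
\end{theorem}
\begin{proof}
The equality edge is fixed by the $q^2$ operators $x\otimes\bar x$, so it is a
stabilizer function for $\bar\E$. In the first case, all vertices and edges are
therefore affine in Weyl coordinates, as in the proof of
Theorem~\ref{thm:conj}. Theorem~\ref{thm:affine} gives the algorithm.

Now let $f\in\F$ be a nonzero $n$-ary function that is not a stabilizer
function. Index the $n$-fold tensor products of elements of $\E$ as $P_a$, with
$a\in\mathbb F_p^{2kn}$, and put
\[
 H(a,b)=\frac{|\langle f,P_aP_b^\dagger f\rangle|^2}{\|f\|^4}.
\]
This matrix is symmetric and nonnegative, with unit diagonal.

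Given a graph $G$ without isolated vertices, build for each edge $uv$ the
function-net $\langle f,P_{a_u}P_{a_v}^\dagger f\rangle$ and its conjugate. For
each vertex $u$, supply each of the $n$ factors of $P_{a_u}$ from one
chain~\eqref{eq:chain}. The resulting function-net has polynomial size, and its
value is a known nonzero multiple of $Z_H(G)$. Isolated vertices only contribute
a known factor.

If every component of $H$ had rank one, then $H(a,0)\in\{0,1\}$ for all $a$.
Parseval's identity would make $f$ a stabilizer function, as in
Proposition~\ref{prop:stab}. So some component has rank at least two, and
Theorem~\ref{thm:BG} gives hardness.
\end{proof}

In particular, take a set in the second alternative of
Theorem~\ref{thm:main}(2), in the coordinates given there. Adjoining a nonzero
function and its conjugate keeps the problem in $\FP$ if that function is a
stabilizer function for $\E$, and makes it $\sharpP$-hard otherwise.

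\end{document}
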